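\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}
\title[Countable spaces under compact quantum group actions]{Countable compact spaces under compact quantum group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Huang's theorem that a countably infinite compact Hausdorff space admits no ergodic action of a compact quantum group. The proof rests on one orthogonality relation between spectral projections. The only result about compact quantum groups that it uses is the existence of the Haar state.
\end{abstract}

\maketitle
\tableofcontents

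\section{Introduction}

Compact quantum groups, in the sense of Woronowicz~\cite{Woronowicz1998}, are unital $C^*$-algebras $A$ with a coproduct $\Delta:A\to A\otimes A$ modelled on the multiplication of a compact group. They act on unital $C^*$-algebras $B$ through $*$-homomorphisms $\alpha:B\to B\otimes A$. Such an action is ergodic when it fixes only the scalars, and $B$ is then called a quantum homogeneous space~\cite{Podles1995}. For a compact group acting on a compact Hausdorff space, ergodicity is the same as transitivity.

An ergodic action of a compact group on $B$ forces $B$ to have a tracial state~\cite{HLS1981}, whereas Wang found ergodic actions of compact quantum groups on the Cuntz algebras~\cite{Wang1999}. Huang conjectured that for commutative $B$ there is no such difference, so that every classical quantum homogeneous space carries a transitive action of a compact group. He settled the countable case with the following theorem.

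\begin{theorem}[Huang~\cite{Huang2016}]\label{main}
Let $X$ be a countably infinite compact Hausdorff space. Then no compact quantum group acts ergodically on $C(X)$.
\end{theorem}

Huang's proof first passes to the reduced quantum group, to make the Haar state faithful, and checks that ergodicity survives. It then compares the masses of the atoms of the invariant measure, and shows with Urysohn functions and a partition of unity that the reduced action annihilates every function vanishing at the heaviest atoms. The contradiction comes from Podle\'s's dense subalgebra, on which the action is injective. This last step depends on Peter--Weyl theory and on the counit.

De Commer, Kasprzak, Skalski and So{\l}tan later proved, using spectral subspaces, that a von Neumann algebra with an ergodic action and a matrix algebra as a direct summand is finite dimensional~\cite[Section~3]{DKSS2018}. They also gave a direct argument, again by comparing masses, that there is no ergodic action on $\ell^\infty(\mathbb N)$~\cite[Theorem~4.15]{DKSS2018}. In the setting of Theorem~\ref{main}, these results show that the invariant measure has finite support. A further step is needed to conclude that $X$ itself is finite.

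Our proof follows the argument for an ordinary compact group $G$ acting transitively on $X$. Fix $z\in X$. The sets
\[
\{g\in G\mid xg=z\},\qquad x\in X,
\]
are pairwise disjoint, and each has Haar measure $\mu(\{z\})$, where $\mu$ is the invariant probability measure on $X$. If $X$ is infinite, then $\mu$ has no atoms, so $X$ is uncountable. For a quantum group these sets become projections $p_{xz}$, and Lemma~\ref{orthogonal} derives their orthogonality directly from the definition of an action and the invariance of the Haar state. No Peter--Weyl theory, dense subalgebra, counit, antipode, reduced quantum group or comparison of masses is needed. We do not assume that the Haar state is faithful or that the action is injective.

When $X$ is finite, the $p_{xz}$ are the entries of a quantum permutation matrix, and their orthogonality is due to Wang~\cite{Wang1998}. Chirvasitu used projections of this kind for isometric actions on compact metric spaces~\cite{Chirvasitu2015}. The first half of the proof of Lemma~\ref{orthogonal} adapts a device that Lupini, Man\v{c}inska and Roberson used for quantum permutation groups~\cite[proof of Theorem~4.2]{LMR2020}: the invariance identity of the Haar state is compressed between two such projections. In their setting the orthogonality is part of the definition. Here we use the device to prove it, on an arbitrary compact space.

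Section~2 fixes the definitions and states the two standard theorems that we use. Section~3 contains the whole proof. It also recovers Huang's results on non-atomic invariant measures and on finite orbits (Corollary~\ref{consequences}).

\section{Preliminaries}

Tensor products of $C^*$-algebras are minimal, and inner products are linear in the first variable. For a compact Hausdorff space $X$, we identify $C(X)\otimes A$ with $C(X,A)$, and states on $C(X)$ with regular Borel probability measures on $X$. Evaluation at $x\in X$ is written $\ev_x$.

\begin{definition}[\cite{Woronowicz1998}]
Let $A$ be a unital $C^*$-algebra and $\Delta:A\to A\otimes A$ a unital $*$-homomorphism. We call $(A,\Delta)$ a \textbf{compact quantum group} if $(\Delta\otimes\id)\Delta=(\id\otimes\Delta)\Delta$ and each of the sets $\Delta(A)(1\otimes A)$ and $\Delta(A)(A\otimes1)$ has dense linear span in $A\otimes A$.
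\end{definition}

\begin{definition}[\cite{Podles1995}]
A unital $*$-homomorphism $\alpha:B\to B\otimes A$ is an \textbf{action} of $(A,\Delta)$ on the unital $C^*$-algebra $B$ if
\begin{enumerate}
\item[(A1)] $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$;
\item[(A2)] the elements $\alpha(b)(1\otimes a)$, with $b\in B$ and $a\in A$, span a dense subspace of $B\otimes A$.
\end{enumerate}
It is \textbf{ergodic} if $\alpha(b)=b\otimes 1$ holds only for $b\in\mathbb C1$.
\end{definition}

The first theorem that we use is the existence of the \textbf{Haar state}~\cite{Woronowicz1998,VanDaele1995}: every compact quantum group $(A,\Delta)$ has a state $h$ such that
\begin{equation}\label{haar}
(\id\otimes h)\Delta(a)=(h\otimes\id)\Delta(a)=h(a)1\qquad(a\in A).
\end{equation}

The second is the \textbf{spectral theorem}~\cite[Theorem~IX.1.14]{Conway1990}: every unital $*$-representation of $C(X)$ on a Hilbert space has the form $f\mapsto\int_X f\,dE$ for a regular projection-valued Borel measure $E$ on $X$.

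\section{Actions on compact Hausdorff spaces}

Let $X$ be a compact Hausdorff space, and let $\alpha$ be an action of $(A,\Delta)$ on $B=C(X)$. Each $x\in X$ gives a unital $*$-homomorphism and a state,
\[
\alpha_x=(\ev_x\otimes\id)\alpha:B\to A,\qquad \mu_x=h\alpha_x:B\to\mathbb C .
\]
Evaluating the first leg of (A1) at $x$, we get
\begin{equation}\label{coaction}
\Delta\alpha_x=(\alpha_x\otimes\id)\alpha .
\end{equation}

\subsection{Atoms and orthogonal projections}

The goal of this subsection is the following inequality, which does not require ergodicity.

\begin{theorem}\label{inequality}
For every $z\in X$, we have $\sum_{x\in X}\mu_x(\{z\})\le1$.
\end{theorem}

Let $(\pi,H,\Omega)$ be the GNS representation of $h$. For $x,z\in X$, let $E_x$ be the spectral measure of the representation $\pi\alpha_x$, and put $p_{xz}=E_x(\{z\})$. The measure $\langle E_x(\cdot)\Omega,\Omega\rangle$ represents the state $\mu_x$. Thus, for all $f\in B$,
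\begin{equation}\label{projection}
\pi(\alpha_x(f))\,p_{xz}=f(z)\,p_{xz},\qquad
\langle p_{xz}\Omega,\Omega\rangle=\mu_x(\{z\}).
\end{equation}

\begin{lemma}\label{orthogonal}
If $p_{xz}p_{yz}\ne0$, then $x=y$.
\end{lemma}

\begin{proof}
Choose $\xi\in p_{xz}H$ and $\eta\in p_{yz}H$ with $\langle\eta,\xi\rangle=1$, and define a bounded functional on $A$ by $\omega(a)=\langle\pi(a)\eta,\xi\rangle$. Then $\omega(1)=1$, and \eqref{projection} gives
\[
\omega\big(\alpha_x(f)\alpha_y(g)\big)
=\big\langle g(z)\eta,\overline{f(z)}\,\xi\big\rangle=f(z)g(z)\qquad(f,g\in B).
\]
Hence the identity
\[
(\omega\otimes h)\big((\alpha_x\otimes\id)(S)\,(\alpha_y\otimes\id)(T)\big)=(\ev_z\otimes h)(ST)
\]
holds for elementary tensors $S$ and $T$, and so, by bilinearity and continuity, for all $S,T\in B\otimes A$. Take $S=\alpha(f)$ and $T=\alpha(g)$. By \eqref{coaction} the left side is $(\omega\otimes h)\Delta(\alpha_x(f)\alpha_y(g))$, and by \eqref{haar} we have $(\omega\otimes h)\Delta=h$. Therefore
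\begin{equation}\label{key}
h\big(\alpha_x(f)\alpha_y(g)\big)=\mu_z(fg)\qquad(f,g\in B).
\end{equation}
Setting $g=1$ or $f=1$ shows that $\mu_x=\mu_z=\mu_y$.

Now let $f\in B$ be real-valued. By \eqref{key}, the self-adjoint element $d=\alpha_x(f)-\alpha_y(f)$ satisfies
\[
h(d^2)=\mu_x(f^2)+\mu_y(f^2)-2\operatorname{Re}h\big(\alpha_x(f)\alpha_y(f)\big)=0 .
\]
The Cauchy--Schwarz inequality gives $h(da)=0$ for all $a\in A$. This says that the states $\ev_x\otimes h$ and $\ev_y\otimes h$ agree on $\alpha(f)(1\otimes a)$. Real-valued functions span $B$, so by (A2) the two states are equal. Restricting them to $B\otimes1$ gives $x=y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inequality}]
By Lemma~\ref{orthogonal}, the projections $p_{xz}$, $x\in X$, are pairwise orthogonal. Hence
\[
\sum_{x\in X}\mu_x(\{z\})=\sum_{x\in X}\langle p_{xz}\Omega,\Omega\rangle\le\|\Omega\|^2=1.\qedhere
\]
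\end{proof}

\subsection{Ergodic actions and countable spaces}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $X$ is infinite and $\alpha$ is ergodic. We begin with the usual averaging argument. For $f\in B$, put $\tilde f=(\id\otimes h)\alpha(f)\in B$, so that $\tilde f(x)=\mu_x(f)$. By \eqref{coaction} and \eqref{haar},
\[
\alpha_x(\tilde f)=(\id\otimes h)\Delta\alpha_x(f)=\tilde f(x)1\qquad(x\in X).
\]
Thus $\alpha(\tilde f)=\tilde f\otimes1$, and $\tilde f$ is constant. So all the $\mu_x$ are equal to a single probability measure $\mu$. As $X$ is infinite, Theorem~\ref{inequality} forces $\mu(\{z\})=0$ for every $z\in X$. Since $\mu(X)=1$, the space $X$ is uncountable.
\end{proof}

Two further results of~\cite{Huang2016} follow. As in that paper, a state $\nu$ on $B$ is \textbf{invariant} if $(\nu\otimes\id)\alpha(f)=\nu(f)1$ for all $f\in B$, and the \textbf{orbit} of $x$ is the set $\{y\in X\mid\mu_y=\mu_x\}$.

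\begin{corollary}\label{consequences}
Let $\alpha$ be an action of a compact quantum group on $C(X)$.
\begin{enumerate}
\item If $X$ is infinite and $\alpha$ is ergodic, then the invariant measure gives mass zero to every point.
\item If $X$ is countable, then all orbits are finite.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) In the notation of the preceding proof, an invariant state $\nu$ satisfies $\nu(f)=(\nu\otimes h)\alpha(f)=\nu(\tilde f)=\mu(f)$. We showed there that $\mu$ vanishes on points.

(2) Given $x$, choose $z$ with $\mu_x(\{z\})>0$. By Theorem~\ref{inequality}, the orbit of $x$ has at most $1/\mu_x(\{z\})$ points.
\end{proof}

\end{document}
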